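# The local topology of Banach analytic sets of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a subset of a complex Banach manifold defined locally by finitely many holomorphic equations is locally $k$-connected for every $k$. It need not be locally contractible, even if it is a hypersurface in Hilbert space with a single singular point.

## 0. Introduction and basic notation.

**0.1.** Throughout, $E$ is a complex Banach space of infinite dimension. We write $B(s,\theta)$ for the open ball of radius $\theta$ centred at $s$, and $S^j=\partial D^{j+1}$ for the $j$-sphere. All maps are continuous and all polyhedra are finite. A map into $E$ is *finite dimensional* if its image lies in a finite dimensional subspace.

**0.2. Definition.** A closed subset $X$ of an open set in $E$ is an *analytic set of finite type* if it is locally the zero set of a holomorphic map with values in some $\mathbb C^r$. Such sets are also called *finitely defined*.

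**0.3. Definition.** A space is *locally $k$-connected* if every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that each map $S^j\to V$, $0\le j\le k$, extends to a map $D^{j+1}\to U$. It is *locally contractible* if $V$ can be chosen contractible in $U$.

**0.4.** Analytic sets in $\mathbb C^N$ are triangulable [Ło], and hence locally contractible. With infinitely many equations no such restriction remains. Douady [Dou] realized every compact metric space as an analytic subset of a Banach space, and Pestov [Pe] did the same for every complete metric space.

Sets of finite type lie between these extremes. By Ramis [Ra], their germs have finitely many irreducible components, each a finite branched covering of a ball. It follows that they are locally path connected.

This theory leaves two questions open. Are sets of finite type locally simply connected and, more generally, locally $k$-connected? Are they locally contractible? We have not found these questions answered in the literature, nor recorded there as a formal conjecture. The first has a positive answer and the second a negative one.

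**0.5. Main Theorem.** *Let $X$ be an analytic set of finite type in an open subset of $E$.*

*i) $X$ is locally $k$-connected for every $k$.*

*ii) Let $(K,K_0)$ be a polyhedral pair and $\varphi:K\to X$ a map which is finite dimensional on $K_0$. Then $\varphi$ is homotopic relative to $K_0$, through maps into $X$ arbitrarily close to $\varphi$, to a finite dimensional map.*

*iii) For every $N$, each point of $X$ has a neighbourhood containing an analytic subset $\Sigma$ with the following properties. It meets every translate of a fixed $N$-dimensional subspace in a finite set. Outside $\Sigma$, the set $X$ is locally homeomorphic to the product of a finite dimensional analytic set and a ball in a Banach space.*

*iv) There is an entire function $f$ on $E$, bounded on bounded sets, with $f(0)=0$, whose zero set is not locally contractible at $0$. For $E=\ell^2$ one can arrange that $df\ne0$ at every zero of $f$ other than $0$.*

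**0.6.** By iv), a hypersurface with an isolated singularity need not be locally a cone, triangulable, or an absolute neighbourhood retract. By iii), this can only go wrong in infinite codimension. By ii), the homotopy groups of $X$ are determined by its finite dimensional linear sections. For open subsets of $E$ the latter fact goes back to Palais [Pa].

**0.7.** To prove i), we slice $X$ by parallel subspaces of large finite dimension $N$. A chain of Weierstraß polynomials shows that the family of slices is locally trivial outside a set $\Sigma$ with finitely many points in each slice. Since the number of equations is small compared with $N$, spheres and discs in a slice can be pushed away from these points. So the slices are locally $k$-connected uniformly in the parameter, and a selection theorem completes the proof.

Section 1 adapts to Banach parameters the equisingularity method of Zariski and Varchenko [Va]. It uses Whitney's interpolation formula [Wh], in the manner of Parusiński and Păunescu [PP]. Section 2 reproves a Lefschetz type theorem due to Hamm; see [Ha] and [GM]. Michael's theorem [Mi] was applied to families of fibres by Dyer and Hamstrom [DH]. The example in Section 4 imitates the classical bouquet of shrinking spheres of growing dimension. It is built with Jouanolou's device of placing an affine bundle over the complement of an analytic set.

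## 1. Local triviality outside the discriminant locus.

**1.1.** Suppose that $0\in X$ and that $X$ is given near $0$ by $f_1=\dots=f_r=0$. We may assume that $r\ge1$ and that no $f_i$ is the zero germ, since for open sets i)–iii) are obvious. Fix $N\ge r+2$.

For a monic polynomial $F$ with roots $\alpha_1,\dots,\alpha_d$, counted with multiplicity, put
$$F^\sharp(\tau)=\prod_{a<b}\bigl(\tau-(\alpha_a-\alpha_b)^2\bigr).$$
Its coefficients are polynomials in those of $F$. If $d\le1$, then $F^\sharp=1$.

We construct closed subspaces $E=E_1\supset\dots\supset E_{N+1}$ and finite sets $\mathcal G_j$ of non-zero holomorphic germs on $(E_j,0)$, starting with $\mathcal G_1=\{f_1,\dots,f_r\}$. Given $\mathcal G_j$, choose a line in $E_j$ on which no member of $\mathcal G_j$ vanishes identically. Let $E_{j+1}$ be a closed complement of this line, and $z_j$ the coordinate along it.

The Weierstraß preparation theorem holds with Banach parameters [Ra]. It writes each $G\in\mathcal G_j$ as $G=u_GW_G$, where $u_G$ is a unit and $W_G$ is a monic polynomial in $z_j$ with coefficients holomorphic on $(E_{j+1},0)$. Put
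$$F_j=\prod_{G\in\mathcal G_j}W_G,$$
and let $\mathcal G_{j+1}$ consist of the coefficients of $F_j^\sharp$ which are not the zero germ.

Write the points of $E$ as $(z,y)\in\mathbb C^N\oplus E_{N+1}$. Choose an open polydisc $P$ and an open ball $Q$, both centred at $0$, such that on $P\times Q$ all these functions are defined, the factorizations hold, and the $u_G$ have no zeros. In Sections 1 and 3 we replace $X$ by $X\cap(P\times Q)$. Denote by $\pi:X\to Q$ the projection and by $X_y\subset P$ its fibres. Put
$$\Sigma=\{F_1=\dots=F_N=0\}\subset P\times Q.$$
Solving successively for $z_N,\dots,z_1$ shows that $\Sigma$ meets each $P\times\{y\}$ in a finite set.

**1.2. Lemma.** *Let $\alpha_1,\dots,\alpha_d$ and $\beta_1,\dots,\beta_d$ be complex numbers such that*
$$|(\beta_a-\beta_b)-(\alpha_a-\alpha_b)|\le\frac{|\alpha_a-\alpha_b|}{2d+2}\qquad\text{for all }a,b.\tag{1.1}$$
*Put $\psi(\alpha_a)=\beta_a$, and at the other points of $\mathbb C$ put*
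$$\psi(z)=z+\sum_a p_a(z)(\beta_a-\alpha_a),\qquad p_a(z)=\frac{|z-\alpha_a|^{-1}}{\sum_b|z-\alpha_b|^{-1}}.$$
*Then $\psi$ is a homeomorphism of $\mathbb C$, and*
$$\tfrac12|z-z'|\le|\psi(z)-\psi(z')|\le\tfrac32|z-z'|.\tag{1.2}$$

**1.3. Proof.** By (1.1), $\alpha_a=\alpha_b$ implies $\beta_a=\beta_b$, so $\psi$ is well defined and continuous. Put $r_a=|z-\alpha_a|$ and $\delta_a=\beta_a-\alpha_a$. Away from the points $\alpha_a$,
$$d\Bigl(\sum_a p_a\delta_a\Bigr)=-\sum_{a,b}p_ap_b(\delta_a-\delta_b)\,d\log r_a.$$
We have $|\delta_a-\delta_b|\le(r_a+r_b)/(2d+2)$ and $p_br_b=p_ar_a$. So the norm of this differential is at most
$$\frac1{2d+2}\sum_{a,b}p_ap_b\Bigl(1+\frac{r_b}{r_a}\Bigr)=\frac{1+d\sum_ap_a^2}{2d+2}\le\frac12.$$
Thus $\psi-\mathrm{id}$ is $\frac12$-Lipschitz, which gives both assertions. $\square$

**1.4. Lemma.** *Let $T=B(t_0,R)$ be a ball in a Banach space, and let $F_t$ be a monic polynomial of degree $d$ depending holomorphically on $t\in T$. Suppose that every coefficient $q$ of $F_t^\sharp$ satisfies*
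$$C^{-1}|q(t_0)|\le|q(t)|\le C|q(t_0)|\qquad\text{on }T.$$
*Then the roots of $F_t$ are holomorphic functions $\alpha_1,\dots,\alpha_d$ on $T$, any two of which are identical or nowhere equal. Moreover, there is $\kappa\in(0,1)$, depending only on $C$ and $d$, such that the numbers $\alpha_a(t_0)$ and $\beta_a=\alpha_a(t)$ satisfy (1.1) for $t\in B(t_0,\kappa R)$.*

**1.5. Proof.** We may assume that $d\ge2$. The order of $F_t^\sharp$ at $\tau=0$ is independent of $t$, and it counts the pairs of equal roots of $F_t$. If a multiple root split under a small change of $t$, this number would drop. Hence no root splits.

A root of constant multiplicity $\mu$ is a simple root of the $(\mu-1)$-st derivative, so it is locally holomorphic in $t$. As $T$ is simply connected, the first assertion follows.

Write $F_t^\sharp=\sum_{l=0}^nq_l(t)\tau^l$, and let $\tau\ne0$ be a root. The largest term of the sum has modulus at most $n$ times that of the second largest. So for some $l\ne l'$ with $q_l(t_0)q_{l'}(t_0)\ne0$,
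$$\Bigl|\log|\tau|-\frac{\log|q_l(t_0)|-\log|q_{l'}(t_0)|}{l'-l}\Bigr|\le\log n+2\log C.$$

Now let $\alpha_a\not\equiv\alpha_b$. The continuous function $\log|\alpha_a-\alpha_b|^2$ takes its values in a union of intervals whose number and length are bounded in terms of $C$ and $d$. Since $T$ is connected, its oscillation is bounded in these terms too. Therefore the holomorphic function
$$\frac{\alpha_a(t)-\alpha_b(t)}{\alpha_a(t_0)-\alpha_b(t_0)}$$
is bounded by a constant depending only on $C$ and $d$. It equals $1$ at $t_0$, and the Schwarz lemma on lines through $t_0$ gives $\kappa$. $\square$

**1.6. Proposition.** *Every $p\in X\setminus\Sigma$ has an open neighbourhood in $X$ homeomorphic to $A\times Q'$, where $A$ is a finite dimensional analytic set and $Q'\subset Q$ is a ball. The homeomorphism commutes with the projections to $Q$.*

**1.7. Proof.** Choose $m<N$ with $F_{m+1}(p)\ne0$. We treat $t=(z_{m+1},\dots,z_N,y)\in E_{m+1}$ as a parameter and write $p=(p_1,\dots,p_m,t_0)$.

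For $j=m+1,m,\dots,1$ we construct a neighbourhood $O_j$ of $(p_j,\dots,p_m)$, a ball $T_j$ centred at $t_0$, and a homeomorphism $\Theta_j$ of $O_j\times T_j$ onto an open subset of $E_j$, with two properties.

a) $\Theta_j(w,t)$ preserves the component $t$, is holomorphic in $t$, and is the identity for $t=t_0$.

b) For some constant $C$ and all $G\in\mathcal G_j$,
$$C^{-1}|G(w,t_0)|\le|G(\Theta_j(w,t))|\le C|G(w,t_0)|.$$

For $j=m+1$ the set $O_j$ is a point. No member of $\mathcal G_{m+1}$ vanishes at $t_0$, so the identity of a small ball will do.

Suppose that $\Theta_{j+1}$ is given, and consider the polynomials
$$F_{w,t}=F_j(\,\cdot\,,\Theta_{j+1}(w,t)).$$
By b), Lemma 1.4 applies to them with a constant independent of $w\in O_{j+1}$. It gives roots $\alpha_a(w,t)$ and a smaller ball $T_j$, independent of $w$, on which (1.1) holds. Let $\psi_{w,t}$ be the map of Lemma 1.2 taking each $\alpha_a(w,t_0)$ to $\alpha_a(w,t)$, or the identity if $F_j=1$. Put
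$$\Theta_j(\zeta,w,t)=\bigl(\psi_{w,t}(\zeta),\Theta_{j+1}(w,t)\bigr).$$
Property a) is clear from the formula for $\psi$.

To check continuity, let $(\zeta^\nu,w^\nu,t^\nu)\to(\zeta,w,t)$. The polynomials $F_{w^\nu,\,t_0+s(t^\nu-t_0)}$ converge to $F_{w,\,t_0+s(t-t_0)}$ uniformly in $s\in[0,1]$. The distinct roots of the limit form disjoint graphs over $[0,1]$. Each root of the approximating polynomials is a continuous function of $s$, so for large $\nu$ it stays close to one of these graphs. Counting multiplicities at $s=0$, we can number the roots so that
$$\alpha_a(w^\nu,t_0)\to\alpha_a(w,t_0),\qquad\alpha_a(w^\nu,t^\nu)\to\alpha_a(w,t).$$
Then $\psi_{w^\nu,t^\nu}(\zeta^\nu)\to\psi_{w,t}(\zeta)$. This follows from the formula if $\zeta$ is not a root of $F_{w,t_0}$, and from (1.2) if it is.

By (1.2), the inverses $\psi_{w,t}^{-1}$ also depend continuously on $(w,t)$. So $\Theta_j$ is a homeomorphism onto an open set.

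For $G\in\mathcal G_j$, the polynomial $W_G(\,\cdot\,,\Theta_{j+1}(w,t))$ is a monic factor of $F_{w,t}$, continuous in $t$. It therefore equals $\prod_{a\in I}(\,\cdot-\alpha_a(w,t))$ with $I$ independent of $t$. By (1.2),
$$\tfrac12|\zeta-\alpha_a(w,t_0)|\le|\psi_{w,t}(\zeta)-\alpha_a(w,t)|\le\tfrac32|\zeta-\alpha_a(w,t_0)|.$$
This gives b) once we restrict $\Theta_j$ to a neighbourhood on which the units $u_G$ are bounded above and away from zero.

For $j=1$, property b) shows that $\Theta_1^{-1}(X)=A_0\times T_1$, where $A_0=\{w\in O_1:(w,t_0)\in X\}$. Replace $T_1$ by a product neighbourhood $T'\times Q'$ with $T'\subset\mathbb C^{N-m}$, and take $A=A_0\times T'$. $\square$

## 2. Analytic sets in a finite dimensional ball.

**2.1.** The next lemma lets us move maps away from the points of $\Sigma$. It makes no assumption on singularities; only the number of equations matters.

**2.2. Lemma.** *Let $A$ be the zero set of a holomorphic map $f:B(0,b)\to\mathbb C^r$ on a Euclidean ball in $\mathbb C^N$, and let $0<a<b$. Let $(K,K_0)$ be a polyhedral pair with $\dim K\le N-r-1$. Then every map $\varphi:K\to A$ with $|\varphi|>a$ on $K_0$ is homotopic in $A$, relative to $K_0$, to a map into $A\cap\{|z|>a\}$.*

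**2.3. Proof.** Choose $\eta>0$ such that $a+10\eta<b$, $|\varphi|<b-5\eta$ on $K$, and $|\varphi|>a+5\eta$ on $K_0$. Being triangulable, $A$ admits a retraction $R$ from an open neighbourhood. For small $\varepsilon>0$, the compact set $\{|z|\le b-\eta,\ |f|\le\varepsilon\}$ lies in this neighbourhood, and $R$ moves its points by less than $\eta$. We also take $\varepsilon^2$ to be a regular value of $|f|^2$.

Choose $c$ with $|c|<\eta$ and $|f(c)|\ne\varepsilon$ such that $\rho=|z-c|^2$ is a Morse function on the hypersurface $\{|f|=\varepsilon\}$. This holds for almost every $c$. Choose $s\in(a+2\eta,a+3\eta)$ such that $s^2$ is a regular value of that function. Put
$$M=\{|f|\le\varepsilon,\ |z-c|<b-2\eta\},\qquad M_s=M\cap\{|z-c|\ge s\}.$$
Then $M$ is a manifold with boundary, $M\cap\{\rho\le s^2\}$ is compact, and $\varphi$ maps $(K,K_0)$ into $(M,M_s)$.

Apply Morse theory for manifolds with boundary [JR] to $-\rho$. Up to homotopy, $M$ is obtained from $M_s$ by attaching finitely many cells. There is one cell of dimension $2N$ if $c\in M$. Each critical point of $\rho|_{\partial M}$ contributes at most one cell, whose dimension is the index of $-\rho|_{\partial M}$ at that point.

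At such a critical point, $d\rho=\lambda\,d|f|^2$ for some real $\lambda$. The Hessian of $\rho|_{\partial M}$ is the restriction of the Hessian $H$ of $\rho-\lambda|f|^2$. The complex subspace $W=\ker df$ is tangent to $\partial M$ and has complex dimension at least $N-r$. For $v\in W$,
$$H(v,v)+H(iv,iv)=4|v|^2-4\lambda|df(v)|^2=4|v|^2.$$
So a real subspace $W^-\subset W$ on which $H\le0$ satisfies $W^-\cap iW^-=0$. It follows that $H$ has at least $N-r$ positive directions in $W$.

Thus all the cells have dimension at least $N-r$, and $\varphi$ is homotopic in $M$, relative to $K_0$, to a map into $M_s$. Compose this homotopy with $R$. Since $R\circ\varphi=\varphi$ and $R(M_s)\subset A\cap\{|z|>a\}$, the lemma follows. $\square$

## 3. Uniform local connectedness of the fibres.

**3.1.** We first record the usual extension over skeleta, in a form that will be used for both i) and ii).

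**3.2. Lemma.** *Let $C$ and $Y$ be subsets of a normed space, and let $\theta_0,\dots,\theta_n$ be positive numbers with $2\theta_l\le\theta_{l+1}$. Suppose that:*

*a) every point of $C$ is at distance less than $\theta_0$ from $Y$;*

*b) for $s\in C$ and $0\le l<n$, every map $S^l\to Y\cap B(s,2\theta_l)$ extends to a map $D^{l+1}\to Y\cap B(s,\theta_{l+1}/2)$.*

*Let $(K,K_0)$ be a polyhedral pair with $\dim K\le n$. Let $g:K\to C$ and $h:K_0\to Y$ satisfy $\|h-g\|<\theta_0$ on $K_0$. Then $h$ extends to a map $K\to Y$ with $\|h-g\|<\theta_n$.*

*If $h$ is finite dimensional, and finite dimensional maps in b) have finite dimensional extensions, then the extension of $h$ can be chosen finite dimensional.*

**3.3. Proof.** Subdivide $K$ so that $g(\sigma)$ has diameter less than $\theta_0$ for every simplex $\sigma$. Use a) to define $h$ at the vertices outside $K_0$.

Suppose that $h$ is defined on $K_0$ and the $l$-skeleton, with $\|h-g\|<\theta_l$. Let $\sigma\not\subset K_0$ be an $(l+1)$-simplex and let $s\in g(\sigma)$. Then $h(\partial\sigma)\subset B(s,2\theta_l)$. By b), $h$ extends over $\sigma$ with
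$$\|h-g\|<\theta_{l+1}/2+\theta_0\le\theta_{l+1}.$$
The last assertion holds because there are only finitely many simplices. $\square$

**3.4. Theorem.** *In the situation of 1.1, put $k=N-r-2$. Then at every point $p\in X$ the following hold.*

*(R1) The image under $\pi$ of any neighbourhood of $p$ is a neighbourhood of $\pi(p)$.*

*(R2) Every neighbourhood $U$ of $p$ in $X$ contains a neighbourhood $V$ of $p$ such that, for all $y\in Q$ and $0\le j\le k$, each map $S^j\to V\cap\pi^{-1}(y)$ extends to a map $D^{j+1}\to U\cap\pi^{-1}(y)$.*

**3.5. Proof.** For $p\notin\Sigma$ both statements follow from Proposition 1.6, since finite dimensional analytic sets are locally contractible.

Let $p=(z_0,y_0)\in\Sigma$. The fibre $X_{y_0}$ has dimension at least $N-r>0$ at $z_0$, and only finitely many of its points belong to $\Sigma$. So every open neighbourhood of $p$ contains a point of $\pi^{-1}(y_0)\setminus\Sigma$. Applying (R1) at that point gives (R1) at $p$.

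We turn to (R2). Take any $\varepsilon>0$ so small that $\overline B(z_0,2\varepsilon)\subset P$ and $p$ is the only point of $\Sigma$ in $\overline B(z_0,2\varepsilon)\times\{y_0\}$. Choose $\delta<\varepsilon/2$ such that $X_{y_0}\cap B(z_0,2\delta)$ is contractible in $X_{y_0}\cap B(z_0,\varepsilon)$. Consider the compact shell
$$Z=\{\delta/4\le|z-z_0|\le\varepsilon\}.$$

For each $\theta>0$ there are $\theta'>0$ and a neighbourhood $Q'$ of $y_0$ such that, for all $a,b\in Q'$:

- every point of $X_a\cap Z$ is at distance less than $\theta$ from $X_b$;
- for $s\in Z$ and $j\le k$, every map $S^j\to X_b\cap B(s,\theta')$ extends to a map $D^{j+1}\to X_b\cap B(s,\theta)$.

Indeed, a sequence of counterexamples with $a,b\to y_0$ and $\theta'\to0$ would accumulate at a point of $X\cap(Z\times\{y_0\})$. That point is not in $\Sigma$, so (R1) and (R2) hold there, a contradiction.

Choosing $\theta_{k+1},\dots,\theta_0$ in this order and applying Lemma 3.2, we obtain the following statement.

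> (T) For every $\eta>0$ there are $\eta'\in(0,\eta]$ and a neighbourhood $Q'$ of $y_0$ with this property. Let $a,b\in Q'$, and let $(K,K_0)$ be a polyhedral pair with $\dim K\le k+1$. If $g:K\to X_a\cap Z$ and $h:K_0\to X_b$ satisfy $|h-g|<\eta'$ on $K_0$, then $h$ extends to a map $K\to X_b$ with $|h-g|<\eta$.

Let $\eta_1$ be the number $\eta'$ given by (T) for $\eta=\delta/4$. Choose $Q'$ so that (T) holds both for $\eta=\delta/4$ and for $\eta=\eta_1$. Let $y\in Q'$ and $j\le k$, and take a map $\varphi:S^j\to X_y\cap B(z_0,\delta)$. We fill it in four steps.

1. By Lemma 2.2, $\varphi$ is homotopic in $X_y\cap B(z_0,\delta)$ to a map $\varphi_1$ with $\delta/2<|\varphi_1-z_0|<\delta$.

2. By (T) with $K_0=\varnothing$, there is $\varphi_2:S^j\to X_{y_0}$ with $|\varphi_2-\varphi_1|<\eta_1$. In particular $\delta/4<|\varphi_2-z_0|<2\delta$.

3. By the choice of $\delta$, the map $\varphi_2$ extends to $\Phi_2:D^{j+1}\to X_{y_0}\cap B(z_0,\varepsilon)$. Since $j+1\le N-r-1$, Lemma 2.2 allows us to assume that $\Phi_2$ takes its values in $Z$.

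4. By (T) with $g=\Phi_2$ and $h=\varphi_1$, the map $\varphi_1$ extends to $\Phi_1:D^{j+1}\to X_y$ with $|\Phi_1-\Phi_2|<\delta/4$.

Hence $\varphi$ is null-homotopic in $X_y\cap B(z_0,2\varepsilon)$. As $\varepsilon$ and $Q'$ can be taken arbitrarily small, (R2) follows. $\square$

## 4. A hypersurface which is not locally contractible.

**4.1.** By the Hahn–Banach theorem and induction, $E$ has an infinite biorthogonal system. We split it in two. This gives vectors $u_n,v_n$ and continuous linear forms $x_n,y_n$ of norm $1$ with
$$x_n(u_m)=y_n(v_m)=\delta_{nm},\qquad x_n(v_m)=y_n(u_m)=0.$$
For $E=\ell^2=\ell^2\oplus\ell^2$ we take the standard basis and coordinates.

Fix $\varepsilon_n\in(0,1]$ with $\varepsilon_n\|v_n\|\le1/n$. Put $q_0=1$ and $q_n=\prod_{m\le n}(y_m-\varepsilon_m)$. For numbers $a_n\in(0,1]$ to be chosen, define
$$g_n=\frac{y_nq_n}{n!},\qquad c=\sum_{n\ge1}\frac{a_ny_n^2q_{n-1}}{n!},\qquad f=\sum_{n\ge1}x_ng_n-c.\tag{4.1}$$
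Since $|q_n|\le(1+R)^n$ on $B(0,R)$, the series converge uniformly on bounded sets. Thus $f$ is entire and bounded on bounded sets, and $f(0)=0$. In this section $X=f^{-1}(0)$.

**4.2. Theorem.** *The numbers $a_n$ can be chosen so that, for every $n$, there is a map $\sigma_n:S^{2n-1}\to X$ with $\|\sigma_n\|\le2/n$ which is not null-homologous in $X$. Moreover, $df$ vanishes at a point of $X$ only if all the forms $x_n$ and $y_n$ vanish there.*

**4.3. Proof.** Let $\pi_n=(y_1,\dots,y_n):E\to\mathbb C^n$ and $e_n=(0,\dots,0,\varepsilon_n)$. On $\pi_n^{-1}(e_n)$ we have $y_i=0$ for $i<n$ and $q_i=0$ for $i\ge n$. So all the $g_i$ vanish there, and only the $n$-th term of $c$ survives. It equals $a_n\varepsilon_n^2\prod_{m<n}(-\varepsilon_m)/n!$, which is not zero. Consequently
$$\pi_n(X)\subset\mathbb C^n\setminus\{e_n\}.\tag{4.2}$$

Identify $w\in\mathbb C^n$ with $\sum_{i\le n}w_iv_i$. On this subspace the $g_i$ and the terms of $c$ with $i>n$ vanish. The map $g=(g_1,\dots,g_n):\mathbb C^n\to\mathbb C^n$ vanishes at $e_n$, and its differential there is diagonal with non-zero entries. So for small $\delta>0$, on the sphere $|w-e_n|=\delta$ we have
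$$|g(w)|\ge\kappa_n\delta,\qquad|c(w)|\le C_n(\delta^2+a_n).$$
The positive constants $\kappa_n$ and $C_n$ depend neither on $\delta$ nor on the choice of the $a_i\in(0,1]$. On this sphere define
$$\sigma_n(w)=\sum_{i\le n}w_iv_i+\frac{c(w)}{|g(w)|^2}\sum_{i\le n}\overline{g_i(w)}\,u_i.$$
By (4.1), $f\circ\sigma_n=0$. If $a_n=\delta^2$, then $\|\sigma_n\|\le1/n+C_n'\delta$, where $C_n'$ is again independent of $\delta$ and the $a_i$. We take $\delta=\delta_n$ so small that $C'_n\delta_n\le1/n$, and put $a_n=\delta_n^2$.

The composition $\pi_n\circ\sigma_n$ is the inclusion of a sphere around $e_n$. It generates $H_{2n-1}(\mathbb C^n\setminus\{e_n\};\mathbb Z)$. By (4.2), $\sigma_n$ is not null-homologous in $X$.

Finally, suppose that $f=0$ and $df=0$ at some point. Differentiating along $u_n$ gives $g_n=0$ for all $n$. If some $y_n$ were non-zero, then for the first such $n$ we would have $q_{n-1}\ne0$, and hence $y_n=\varepsilon_n$. This contradicts (4.2), so all the $y_n$ vanish. The derivative along $v_n$ is then $x_n\prod_{m\le n}(-\varepsilon_m)/n!$, so all the $x_n$ vanish as well. $\square$

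## 5. Applications and related questions.

**5.1. Proof of the Main Theorem.** Part iii) is Proposition 1.6. Part iv) follows from Theorem 4.2, because every neighbourhood of $0$ in $X$ contains the image of some $\sigma_n$.

For i) we use Michael's selection theorem [Mi, Theorem 1.2] in the following form.

> Let $Y$ be a complete metric space and $\mathcal S$ an equi-$LC^k$ family of non-empty closed subsets of $Y$. Let $L$ be a compact metric space of dimension at most $k+1$, let $L_0\subset L$ be closed, and let $\Psi:L\to\mathcal S$ be lower semicontinuous. Then every continuous selection of $\Psi|_{L_0}$ extends to a continuous selection over a neighbourhood of $L_0$.

Here *equi-$LC^k$* means that every neighbourhood $U$ of a point of $\bigcup\mathcal S$ contains a neighbourhood $V$ of that point such that, for all $S\in\mathcal S$ and $j\le k$, each map $S^j\to S\cap V$ is null-homotopic in $S\cap U$.

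We prove a slightly stronger form of i).

> $(*)$ Given $k$, every neighbourhood $U$ of a point of $X$ contains a neighbourhood $V$ of that point such that each map $\varphi:S^j\to V$, $j\le k$, has an extension $D^{j+1}\to U$ which is finite dimensional whenever $\varphi$ is.

Move the point to $0$ and carry out the construction of 1.1 with $N=k+r+2$. The space $Y=X\cap(P\times Q)$ is completely metrizable. By Theorem 3.4, the map $\pi:Y\to Q$ is open and its non-empty fibres form an equi-$LC^k$ family.

Suppose that $(*)$ fails for $U$. Then for some $j\le k$ there are maps $\varphi_\nu:S^j\to Y$, converging uniformly to $0$, none of which has an extension as required. Let $L\subset\mathbb R^{j+1}$ consist of a point $\ast$ and a sequence of disjoint closed balls $D_\nu$ shrinking to it. Put $L_0=\{\ast\}\cup\bigcup_\nu\partial D_\nu$, and regard $\varphi_\nu$ as a map on $\partial D_\nu$.

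Define $\lambda:L\to Q$ by $\lambda(\ast)=0$ and, on $D_\nu$, as the radial extension of $\pi\circ\varphi_\nu$ taking the centre to $0$. This map is continuous. After discarding finitely many $\nu$, its image lies in the open set $\pi(Y)$. Since $\pi$ is open, $\Psi(l)=\pi^{-1}(\lambda(l))$ is lower semicontinuous.

The maps $\varphi_\nu$, together with $\ast\mapsto0$, form a continuous selection over $L_0$. Michael's theorem extends it to a selection $s$ over a neighbourhood of $L_0$. For large $\nu$ this neighbourhood contains $D_\nu$, and $s(D_\nu)\subset U$ by continuity at $\ast$. Moreover, $s(D_\nu)$ lies in the sum of $\mathbb C^N$ and the linear span of $\pi\varphi_\nu(S^j)$. So $s|_{D_\nu}$ is an extension of the required kind. This contradiction proves $(*)$ and i).

For ii), put $n=\dim K+1$ and $C=\varphi(K)$. Since $C$ is compact, $(*)$ holds uniformly at its points. So Lemma 3.2, including its last assertion, applies to $C$ and $Y=X$ with arbitrarily small $\theta_n$. Fix one admissible sequence $\theta_0,\dots,\theta_n$, and a second one whose last term is less than $\theta_0$.

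Apply the lemma with the second sequence to $g=\varphi$ and $h=\varphi|_{K_0}$. It gives a finite dimensional map $\varphi':K\to X$ which agrees with $\varphi$ on $K_0$ and satisfies $\|\varphi'-\varphi\|<\theta_0$.

Now apply it with the first sequence on $K\times[0,1]$. Take $g(x,t)=\varphi(x)$, and let $h$ equal $g$ on $(K\times\{0\})\cup(K_0\times[0,1])$ and $\varphi'$ on $K\times\{1\}$. The extension of $h$ is the required homotopy. $\square$

**5.2. Corollary.** *Let $X$ be as in the Main Theorem, and let $x\in X$. For every $j$ the natural map*
$$\varinjlim_F\ \pi_j(X\cap F,x)\longrightarrow\pi_j(X,x)$$
*is bijective, where $F$ runs over the finite dimensional subspaces containing $x$. Moreover, every connected Banach analytic space which is locally homeomorphic to analytic sets of finite type has a universal covering.*

**5.3. Proof.** Apply ii) to spheres for surjectivity and to homotopies for injectivity. The second assertion follows from i) with $k=1$. $\square$

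**5.4. Corollary.** *Let $Y\subset\mathbb P(E)$ be the common zero set of finitely many continuous homogeneous polynomials of positive degree. Then the inclusion $Y\to\mathbb P(E)$ is a weak homotopy equivalence, whatever the singularities of $Y$.*

**5.5. Proof.** Let $r$ be the number of equations and $X\subset E\setminus\{0\}$ the punctured cone over $Y$. It is non-empty, since $E$ has subspaces of dimension greater than $r$.

By ii), any map $S^j\to X$ is homotopic to a map into $X\cap F$ with $F$ finite dimensional. We may assume that $\dim F\ge j+r+2$. This map contracts along rays in $(X\cap F)\cup\{0\}$, and Lemma 2.2 moves the contraction off $0$. Hence $X$ is weakly contractible.

The same holds for $E\setminus\{0\}$. It remains to compare the homotopy sequences of the $\mathbb C^*$-bundles $X\to Y$ and $E\setminus\{0\}\to\mathbb P(E)$. $\square$

**5.6.** Part i) applies to any moduli space with charts of finite type. For example, Shevchishin [Sh] constructed such charts for non-compact curves in a smooth complex surface, under boundary conditions, and deduced that a curve can be joined to nearby curves by holomorphic discs. By i), for each $k$, every continuous family of these curves over $S^k$ which is sufficiently close to a given curve extends to a family over $D^{k+1}$ that remains close to it.

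**5.7.** The function (4.1) is transcendental, and the proof of Theorem 4.2 uses its terms of all degrees. We do not decide whether a set defined by finitely many continuous *polynomials* is always locally contractible. Nor do we know a criterion, in terms of the equations, for a set of finite type to be an absolute neighbourhood retract.
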